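\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\vskip 0.2cm {\noindent \bf Proof.}\quad}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf The $(\alpha,\beta)$-Eulerian Triangle and Coefficientwise\\[5pt] Positivity of Ribbon Minors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
The coefficients of the $(\alpha,\beta)$-Eulerian polynomials of Carlitz and Scoville form a triangle which belongs to a six-parameter family of Chen, Deb, Dyachenko, Gilmore and Sokal. Extending a conjecture of Brenti, they conjectured that every minor of a triangle in this family is a polynomial in the six parameters with nonnegative coefficients. We prove this conjecture, in all six parameters and in every order, for the ribbon minors, that is, for the minors whose skew shape contains no $2\times2$ square. Equivalently, the inverse of every principal submatrix has a checkerboard sign pattern, coefficientwise. These minors are the analogues of MacMahon's determinant for permutations with a prescribed descent set. The proof uses no planar network. It rests on a family of convex cones which is preserved by the recurrence. The same argument applies to the MacMahon--Carlitz $q$-Eulerian triangle and to the Eulerian triangles of higher order. The conjecture for arbitrary skew shapes is not settled here.

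\section{Introduction}

This paper is concerned with the minors of the triangle of $(\alpha,\beta)$-Eulerian numbers. For a permutation $\sigma$ in the symmetric group $\mathfrak{S}_n$, write ${\rm asc}(\sigma)$, ${\rm des}(\sigma)$, ${\rm LRmax}(\sigma)$ and ${\rm RLmax}(\sigma)$ for its numbers of ascents, descents, left-to-right maxima and right-to-left maxima. The polynomials
\begin{equation}\label{def-A}
A_n(x,y|\alpha,\beta)=\sum_{\sigma\in\mathfrak{S}_{n+1}}x^{{\rm asc}(\sigma)}y^{{\rm des}(\sigma)}\alpha^{{\rm LRmax}(\sigma)-1}\beta^{{\rm RLmax}(\sigma)-1}
\end{equation}
go back to Carlitz and Scoville \cite{CS}, who found their exponential generating function. Ji \cite{Ji} named them the $(\alpha,\beta)$-Eulerian polynomials, refined them by peaks, valleys, double ascents and double descents, and extended to them the identities of Stembridge, Petersen and Zhuang.

Let $A(n,k)$ be the coefficient of $x^ky^{n-k}$ in \eqref{def-A}. Inserting a new smallest letter into a permutation gives
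\begin{equation}\label{rec-A}
A(n,k)=(n-k+\alpha)A(n-1,k-1)+(k+\beta)A(n-1,k).
\end{equation}
We call the lower triangular matrix $(A(n,k))_{n,k\geq0}$ the $(\alpha,\beta)$-Eulerian triangle. For $\alpha=\beta=1$ it is the classical Eulerian triangle.

Brenti \cite[Conjecture 6.10]{Brenti96} conjectured in 1996 that the classical Eulerian triangle is totally positive, meaning that all its minors are nonnegative. Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDDGS} proposed a much stronger statement. Let $a,c,d,e,f,g$ be indeterminates. Put $T(0,k)=\delta_{k,0}$ and, for $n\geq1$,
\begin{align}\label{rec-T}
T(n,k)&=(a(n-k)+c)\,T(n-1,k-1)+(dk+e)\,T(n-1,k)\nonumber\\[3pt]
&\quad+(f(n-2)+g)\,T(n-2,k-1),
\end{align}
where an entry with a negative index is zero. The choice $(a,c,d,e,f,g)=(1,\alpha,1,\beta,0,0)$ gives \eqref{rec-A}. Other choices give the Pascal, Stirling subset and Delannoy triangles and the Eulerian triangle of type $B$.

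\begin{conj}{\rm (Chen, Deb, Dyachenko, Gilmore and Sokal \cite[Conjecture 1.4]{CDDGS})}\label{conj}
Every minor of $(T(n,k))_{n,k\geq0}$ is a polynomial in $a,c,d,e,f,g$ with nonnegative coefficients.
\end{conj}

The lattice path method of Brenti \cite{Brenti95} applies when the coefficients in \eqref{rec-T} depend on only one of the two indices. In \cite{CDDGS} a planar network was built for the case $d=f=g=0$, and the conjecture was checked by computer up to size $13\times13$. Mao \cite{Mao} proved that the minors of order at most three are nonnegative for the classical Eulerian triangle and for several numerical generalizations of it. He also reports a result of Zhang on a family of initial minors of the classical triangle. We know of no published result that treats a nontrivial family of minors of unbounded order in all six parameters.

A minor with rows $n_1<\cdots<n_m$ and columns $k_1<\cdots<k_m$ corresponds, as in the Jacobi--Trudi formula, to the skew shape whose $i$th row runs from $k_i-i$ to $n_i-i$. This shape contains no $2\times2$ square exactly when
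\begin{equation}\label{ribbon-cond}
k_{i+1}\geq n_i\qquad(1\leq i<m).
\end{equation}
We call a minor satisfying \eqref{ribbon-cond} a {\bf ribbon minor}. The connected ones are
\begin{equation}\label{def-rho}
\rho(j_0,j_1,\ldots,j_m)=\det\big(T(j_p,j_{q-1})\big)_{p,q=1}^m,\qquad j_0<j_1<\cdots<j_m .
\end{equation}
For the Pascal triangle, $\rho(0,j_1,\ldots,j_m)$ is MacMahon's determinant, which counts the permutations in $\mathfrak{S}_{j_m}$ with descent set $\{j_1,\ldots,j_{m-1}\}$. For the Stirling subset triangle, the ribbon minors include the flag $h$-numbers of the partition lattices; see Stanley \cite[Sections 2.2 and 3.13]{Stanley}. In both cases nonnegativity comes from an underlying lattice. No such lattice is known to us for the Eulerian triangle.

Our main result is the following.

\begin{thm}\label{main}
Conjecture \ref{conj} holds for all ribbon minors. That is, if \eqref{ribbon-cond} holds, then
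\[
\det\big(T(n_i,k_j)\big)_{i,j=1}^m\in\mathbb{N}[a,c,d,e,f,g].
\]
In particular, every ribbon minor of the $(\alpha,\beta)$-Eulerian triangle lies in $\mathbb{N}[\alpha,\beta]$.
\end{thm}

For example, in the $(\alpha,\beta)$-Eulerian triangle we have $\rho(0,1,2)=\beta(\alpha\beta+\alpha+\beta)$ and
\[
\rho(0,1,2,3)=\beta\,(\alpha^3\beta^2+3\alpha^3\beta+3\alpha^2\beta^2+2\alpha^3+6\alpha^2\beta+4\alpha\beta^2+\alpha^2+2\alpha\beta+\beta^2).
\]

Theorem \ref{main} is equivalent to a statement about inverses.

\begin{thm}\label{thm-inverse}
Let $j_0<j_1<\cdots<j_m$. The $(p,q)$ entry of the inverse of the principal submatrix $(T(j_p,j_q))_{p,q=0}^m$ lies in $(-1)^{p-q}\,\mathbb{N}[a,c,c^{-1},d,e,f,g]$. In particular,
\[
x^n=\sum_{k=0}^n(-1)^{n-k}B(n,k)\,A_k(x,1|\alpha,\beta)\qquad\text{with } B(n,k)\in\mathbb{N}[\alpha,\alpha^{-1},\beta].
\]
\end{thm}

It also shows that the powers of the triangle behave like the zeta polynomial of a Cohen--Macaulay poset. Chain enumeration for matrices already known to be totally positive was developed by Br\"and\'en and Saud Maia Leite \cite{BS}.

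\begin{thm}\label{thm-power}
Let $c=1$, and let $T^m$ be the $m$th matrix power of $(T(n,k))$. For $n>k$,
\[
(1-t)^{n-k+1}\sum_{m\geq0}T^m(n,k)\,t^m
\]
is a polynomial in $t,a,d,e,f,g$ with nonnegative coefficients.
\end{thm}

The proof covers two further Eulerian triangles which are not of the form \eqref{rec-T}. The first records descents together with the major index.

\begin{thm}\label{thm-q}
Let $A_q(n,k)=\sum q^{{\rm maj}(\sigma)}$, summed over all $\sigma\in\mathfrak{S}_{n+1}$ with $k$ descents. Every ribbon minor of $(A_q(n,k))_{n,k\geq0}$ lies in $\mathbb{N}[q]$.
\end{thm}

The second is the Eulerian triangle of order $r\geq1$, defined by $E_r(0,k)=\delta_{k,0}$ and
\begin{equation}\label{rec-r}
E_r(n,k)=(rn-k+1)E_r(n-1,k-1)+(k+1)E_r(n-1,k).
\end{equation}
Up to a shift of the row index, this is the triangle that Deb, Dyachenko and Sokal conjectured to be totally positive \cite[Conjecture 1.7]{DS}.

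\begin{thm}\label{thm-r}
For every $r\geq1$, all ribbon minors of $(E_r(n,k))_{n,k\geq0}$ are nonnegative.
\end{thm}

We stress that we do not prove Conjecture \ref{conj} in full, nor Brenti's conjecture. Our argument does not reach the minors whose shape contains a $2\times2$ square.

The idea of the proof is to strengthen the statement. For the $(\alpha,\beta)$-Eulerian triangle we show at the same time that \eqref{def-rho} stays nonnegative when the entries of its first column are multiplied by $j_1-j_0,\ldots,j_m-j_0$. Applying the recurrence to such a column seems to require the squares of these weights. The squares cancel once the column is expanded in the other columns of the minor, and all the remaining terms have the right sign.

In Section 2 we express ribbon minors through cones of alternating vectors. Section 3 shows that these cones are preserved by a general recurrence. In Section 4 we remove a restriction on $g$ and prove Theorem \ref{main}. Section 5 contains the proofs of Theorems \ref{thm-inverse}--\ref{thm-r}.

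\section{Ribbon minors and alternating vectors}

Let $R$ be a commutative ring, and let $\mathcal{P}\subseteq R$ contain $0$ and $1$ and be closed under sums and products. We write $u\succeq u'$ if $u-u'\in\mathcal{P}$. A {\bf positive unit} is an invertible element $u$ with $u\succeq0$ and $u^{-1}\succeq0$. We shall use the real numbers with their usual order, and the rings $\mathbb{Z}[a,c^{\pm1},d,e,f,g]$ and $\mathbb{Z}[q^{\pm1}]$ with the coefficientwise order.

In this section $T$ is any lower triangular matrix over $R$, indexed by $\mathbb{N}=\{0,1,\ldots\}$, whose diagonal entries are positive units. A {\bf vector} is a map $y\colon\mathbb{N}\to R$, and we put $y(-1)=0$. The unit vectors are denoted by $\delta_k$ and the columns of $T$ by $C_k$, so that $C_k(n)=T(n,k)$. Intervals are intervals of integers.

For a finite set $J\subset\mathbb{N}$, the {\bf coordinates} of $y$ on $J$ are the unique elements $[y]_J(j)$, $j\in J$, such that
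\[
y(n)=\sum_{j\in J}[y]_J(j)\,C_j(n)\qquad\text{for all }n\in J.
\]
Write $J_{>k}=\{j\in J\colon j>k\}$. Since $T$ is triangular, we have:
\begin{itemize}
\item[(F1)] $[y]_J(j)=[y]_{J\cap[0,j]}(j)$ for $j\in J$.
\item[(F2)] If $y$ vanishes on $[0,k]$, then $[y]_J$ vanishes on $J\cap[0,k]$ and equals $[y]_{J_{>k}}$ on $J_{>k}$.
\end{itemize}
For $n\in\mathbb{N}$, let $\eps_J(n)=(-1)^{|J\cap[0,n-1]|}$. For $j<i$ in $J$,
\begin{equation}\label{eps}
\eps_{J_{>j}}(i)=-\eps_J(j)\,\eps_J(i).
\end{equation}

\begin{defi}
A function $z$ is {\bf alternating on $J$} if $\eps_J(j)z(j)\succeq0$ for all $j\in J$. Let $\K(\ell,N)$ be the set of vectors $y$ such that $[y]_J$ is alternating on $J$ for every $J\subseteq[\ell,N]$, and let $\K(\ell)=\bigcap_{N\geq0}\K(\ell,N)$.
\end{defi}

These sets are closed under sums and under multiplication by elements of $\mathcal{P}$. They increase with $\ell$, and $\K(\ell,N)$ contains every vector when $\ell>N$.

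\begin{lem}\label{lem-cramer}
All ribbon minors of $T$ are $\succeq0$ if and only if $C_k\in\K(k+1)$ for every $k$.
\end{lem}

\pf Consider a minor satisfying \eqref{ribbon-cond}. If $k_{i+1}>n_i$, then its first $i$ rows vanish in its last $m-i$ columns, and it factors. So it is a product of minors of the form \eqref{def-rho} and of entries $T(n,k)$ with $k\geq n$, and these entries are $\succeq0$. For $k<j_1<\cdots<j_m$ and $J=\{j_1,\ldots,j_m\}$, Cramer's rule gives
\begin{equation}\label{cramer}
[C_k]_J(j_m)=(-1)^{m-1}\frac{\rho(k,j_1,\ldots,j_m)}{T(j_1,j_1)\cdots T(j_m,j_m)}.
\end{equation}
The lemma follows from \eqref{cramer} and (F1). \qed

\vskip 0.2cm
The next lemma is the triangular form of the classical sign rule for the error of interpolation in a Chebyshev system.

\begin{lem}\label{lem-remainder}
Let $y\in\K(\ell,N)$, let $J\subset[\ell,\infty)$ be finite, and put $w=y-\sum_{j\in J}[y]_J(j)C_j$. Then $w$ vanishes on $J$, and $\eps_J(n)w(n)\succeq0$ for all $n\in[\ell,N]$.
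\end{lem}

\pf The first assertion holds by definition. Let $n\in[\ell,N]\setminus J$ and $I=(J\cap[0,n-1])\cup\{n\}$. By (F1), the coordinates of $y$ on $I$ and on $J$ agree below $n$. Also $C_j(n)=0$ for $j>n$. Hence $w(n)=T(n,n)[y]_I(n)$. Since $I\subseteq[\ell,N]$ and $\eps_I(n)=\eps_J(n)$, we are done. \qed

\begin{lem}\label{lem-basic}
Suppose that $C_k\in\K(k+1,N)$ for every $k$. Then:
\begin{itemize}
\item[{\rm (1)}] $C_k\in\K(k,N)$ for every $k$;
\item[{\rm (2)}] if $J\subseteq[0,N]$ and $z$ is alternating on $J$, then so is $[z]_J$;
\item[{\rm (3)}] $\delta_0\in\K(0,N)$.
\end{itemize}
\end{lem}

\pf If $k\in J\subseteq[k,N]$, then $[C_k]_J=\delta_k$, which is alternating on $J$. This gives (1).

Let $j\in J$. The vector $C_j-T(j,j)\delta_j$ vanishes on $[0,j]$ and agrees with $C_j$ above $j$. By (F2),
\begin{equation}\label{inverse-entry}
T(j,j)\,[\delta_j]_J(i)=\begin{cases}0,& i<j,\\ 1,& i=j,\\ -[C_j]_{J_{>j}}(i),& i>j.\end{cases}
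\end{equation}
By \eqref{eps}, $\eps_J(j)[\delta_j]_J$ is alternating on $J$. The restriction of $z$ to $J$ is a combination of the vectors $\eps_J(j)\delta_j$ with coefficients in $\mathcal{P}$, so (2) follows. Finally $\delta_0$ is alternating on every $J$, so (2) implies (3). \qed

\vskip 0.2cm
The last lemma of this section is the familiar fact that a triangular $M$-matrix has a nonnegative inverse.

\begin{lem}\label{lem-M}
Let $J\subseteq[0,N]$. For each $j\in J$, let $b_j$ be a positive unit, and let $Z_j\in\K(j+1,N)$ vanish on $[0,j]$.
\begin{itemize}
\item[{\rm (1)}] If $r$ is alternating on $J$, then so is $-\sum_{j\in J}r(j)[Z_j]_J$.
\item[{\rm (2)}] If $\sum_{j\in J}s(j)(b_jC_j+Z_j)=u$ on $J$ and $[u]_J$ is alternating on $J$, then so is $s$.
\end{itemize}
\end{lem}

\pf By (F2) and \eqref{eps}, we have $[Z_j]_J(i)=0$ for $i\leq j$ and $-\eps_J(i)\eps_J(j)[Z_j]_J(i)\succeq0$ for $i>j$. This proves (1). In (2), taking coordinates on $J$ gives
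\[
b_i\,s(i)=[u]_J(i)-\sum_{j\in J,\ j<i}s(j)\,[Z_j]_J(i),
\]
and the claim follows by induction on $i\in J$. \qed

\section{The cones under the recurrence}

Let $\nu_n,\gamma_n,\mu_k,v_k$ be elements of $R$ such that $\gamma_n\succeq0$, $v_k\succeq0$, and each
\[
c_k=\nu_k-\mu_k
\]
is a positive unit. For a vector $y$, define vectors $y^+$ and $\Lambda y$ by
\[
y^+(n)=y(n+1),\qquad(\Lambda y)(n)=\nu_n\,y(n)+\gamma_n\,y(n-1)\qquad(n\geq0).
\]
In this section $T$ is the matrix with $T(0,k)=\delta_{k,0}$ whose columns satisfy
\begin{equation}\label{rec-C}
C_0^+=v_0C_0,\qquad C_{k+1}^+=(\Lambda-\mu_k)C_k+v_{k+1}C_{k+1}\qquad(k\geq0).
\end{equation}
It is lower triangular with $T(n,n)=c_0c_1\cdots c_{n-1}$, so Section 2 applies. Put
\[
Y_k=(\Lambda-\nu_k)C_k.
\]
Then $Y_k$ vanishes on $[0,k]$, and
\begin{equation}\label{rec-CY}
C_{k+1}^+=c_kC_k+Y_k+v_{k+1}C_{k+1}.
\end{equation}
We shall prove by induction the statement
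\[
{\rm H}(N)\colon\qquad C_k\in\K(k+1,N)\quad\text{and}\quad Y_k\in\K(k+1,N)\qquad\text{for all }k\geq0.
\]

\subsection{A transport lemma}

The following lemma is the key step of the paper.

\begin{lem}\label{lem-transport}
Assume ${\rm H}(N)$. Let $\ell\geq0$, and let $\mu,v\in R$ satisfy
\begin{equation}\label{cond-par}
\mu\preceq\mu_j\quad\text{and}\quad0\preceq v\preceq v_{j+1}\qquad\text{for all }j\geq\ell.
\end{equation}
Let $x,y,z$ be vectors such that
\begin{equation}\label{eq-transport}
y^+=(\Lambda-\mu)x+v\,y+z,\qquad x(\ell-1)\succeq0,\qquad y(\ell)\succeq0.
\end{equation}
If $x,z\in\K(\ell,N)$ and $y\in\K(\ell+1,N)$, then $y\in\K(\ell+1,N+1)$.
\end{lem}

\pf Every subset of $[\ell+1,N+1]$ has the form $J'=J+1$ with $J\subseteq[\ell,N]$. Fix such a $J$, and for $j\in J$ put
\[
r(j)=[x]_J(j),\qquad s(j)=[y]_{J'}(j+1).
\]
Then $r$ is alternating on $J$, and we must show that $s$ is alternating on $J$. All sums below run over $j\in J$. Define
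\[
w_1=x-\sum r(j)C_j,\qquad w_2=y-\sum s(j)C_{j+1},\qquad X_j=(v_{j+1}-v)C_{j+1}.
\]
By \eqref{cond-par} and Lemma \ref{lem-basic}(1), $X_j$ lies in $\K(j+1,N)$. It vanishes on $[0,j]$.

Since $w_2$ vanishes on $J'$, it follows from \eqref{rec-CY} that on $J$
\[
y^+=\sum s(j)\,(c_jC_j+Y_j+v_{j+1}C_{j+1}).
\]
On the other hand,
\[
(\Lambda-\mu)x=(\Lambda-\mu)w_1+\sum r(j)\,\big(c_jC_j+Y_j+(\mu_j-\mu)C_j\big)
\]
and $v\,y=v\,w_2+v\sum s(j)C_{j+1}$. Substituting these three expressions into \eqref{eq-transport}, we obtain on $J$
\begin{align}\label{key}
&\sum\big(s(j)-r(j)\big)\,(c_jC_j+Y_j+X_j)\nonumber\\[3pt]
&\qquad=z+\sum(\mu_j-\mu)r(j)C_j-\sum r(j)X_j+(\Lambda-\mu)w_1+v\,w_2 .
\end{align}
We claim that each of the five terms on the right has alternating coordinates on $J$.

For the first term this is the hypothesis on $z$. The second term has coordinates $(\mu_j-\mu)r(j)$, which alternate by \eqref{cond-par}. The third term is covered by Lemma \ref{lem-M}(1). For the last two terms it suffices, by Lemma \ref{lem-basic}(2), to show that the vectors themselves are alternating on $J$. Let $n\in J$.

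Since $w_1(n)=0$, the value of $(\Lambda-\mu)w_1$ at $n$ is $\gamma_nw_1(n-1)$. There are three cases.
\begin{itemize}
\item If $n-1\in J$, then $w_1(n-1)=0$.
\item If $n=\ell$, then $w_1(n-1)=x(\ell-1)\succeq0$ and $\eps_J(n)=1$.
\item Otherwise $n-1\in[\ell,N]\setminus J$. Then $\eps_J(n)=\eps_J(n-1)$, and Lemma \ref{lem-remainder} applied to $x$ gives $\eps_J(n)w_1(n-1)\succeq0$.
\end{itemize}
The same three cases apply to $w_2(n)$.
\begin{itemize}
\item If $n-1\in J$, then $n\in J'$ and $w_2(n)=0$.
\item If $n=\ell$, then $w_2(n)=y(\ell)\succeq0$ and $\eps_J(n)=1$.
\item Otherwise $n\in[\ell+1,N]$ and $\eps_{J'}(n)=\eps_J(n-1)=\eps_J(n)$. Lemma \ref{lem-remainder} applied to $y\in\K(\ell+1,N)$ and $J'$ gives $\eps_J(n)w_2(n)\succeq0$.
\end{itemize}
Since $\gamma_n\succeq0$ and $v\succeq0$, the claim is proved.

Now apply Lemma \ref{lem-M}(2) to \eqref{key}, with $b_j=c_j$ and $Z_j=Y_j+X_j$. It shows that $s-r$ is alternating on $J$. Hence so is $s$. \qed

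\vskip 0.2cm
Every vector lies in $\K(\ell+1,0)$, so induction on $N$ gives the following.

\begin{cor}\label{cor-transport}
Assume ${\rm H}(N)$ for all $N$. If \eqref{cond-par} and \eqref{eq-transport} hold with $x,z\in\K(\ell)$, then $y\in\K(\ell+1)$.
\end{cor}

\subsection{A general positivity theorem}

So far $\nu_n$ and $\gamma_n$ were arbitrary. We now choose them so that the vectors $Y_k$ satisfy a recurrence of the form \eqref{eq-transport}. As usual, $[n]_q=1+q+\cdots+q^{n-1}$.

\begin{thm}\label{thm-general}
Let $a,f,g,q\in\mathcal{P}$ with $g\succeq f$, and suppose that
\[
\nu_n=a[n]_q\quad(n\geq0),\qquad\gamma_n=f[n-1]_q+g\,q^{n-1}\quad(n\geq1).
\]
Suppose also that $\mu_k\preceq\mu_j$ and $q\,v_k\preceq v_j$ whenever $k<j$. Then ${\rm H}(N)$ holds for all $N$. In particular, all ribbon minors of $T$ are $\succeq0$.
\end{thm}

\pf We have $\nu_{n+1}=q\nu_n+a$ for $n\geq0$, $\gamma_{n+1}=q\gamma_n+f$ for $n\geq1$, and $\gamma_1=g$. Hence, for every vector $y$,
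\begin{equation}\label{commute}
(\Lambda y)^+=q\,\Lambda(y^+)+a\,y^++f\,y+(g-f)\,y(0)\,\delta_0 .
\end{equation}
Taking $y=C_0$ and using $Y_0=\Lambda C_0$, we get
\begin{equation}\label{rec-Y0}
Y_0^+=qv_0\,Y_0+(av_0+f)\,C_0+(g-f)\,\delta_0 .
\end{equation}
Taking $y=C_{k+1}$ and using $a-\nu_{k+1}=-q\nu_k$, we get
\[
Y_{k+1}^+=q(\Lambda-\nu_k)(C_{k+1}^+)+f\,C_{k+1}.
\]
Insert \eqref{rec-C} here. The operators $\Lambda-\nu_k$ and $\Lambda-\mu_k$ commute, and $\nu_{k+1}-\nu_k=aq^k$. Therefore
\begin{equation}\label{rec-Yk}
Y_{k+1}^+=(\Lambda-\mu_k)(qY_k)+qv_{k+1}\,Y_{k+1}+(aq^{k+1}v_{k+1}+f)\,C_{k+1}.
\end{equation}

The statement ${\rm H}(0)$ is vacuous. Assume ${\rm H}(N)$. By \eqref{rec-C}, \eqref{rec-CY}, \eqref{rec-Y0} and \eqref{rec-Yk}, equation \eqref{eq-transport} holds for each row of the following table, where $k\geq0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
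y&\ell&x&\mu&v&z\\ \hline
C_0&0&0&\mu_0&0&v_0C_0\\
C_{k+1}&k+1&0&\mu_k&0&c_kC_k+Y_k+v_{k+1}C_{k+1}\\
Y_0&0&0&\mu_0&qv_0&(av_0+f)C_0+(g-f)\delta_0\\
Y_{k+1}&k+1&qY_k&\mu_k&qv_{k+1}&(aq^{k+1}v_{k+1}+f)C_{k+1}
\end{array}
\]
In each row $x(\ell-1)=0$, and $y(\ell)$ is either zero or a diagonal entry of $T$. Condition \eqref{cond-par} follows from the hypotheses on $\mu_k$ and $v_k$. By ${\rm H}(N)$ and Lemma \ref{lem-basic}, we have $x,z\in\K(\ell,N)$ and $y\in\K(\ell+1,N)$; the third row uses $g\succeq f$. Lemma \ref{lem-transport} now gives $y\in\K(\ell+1,N+1)$ in all four cases, which is ${\rm H}(N+1)$. The last assertion follows from Lemma \ref{lem-cramer}. \qed

\section{Proof of Theorem \ref{main}}

Let $R=\mathbb{Z}[a,c^{\pm1},d,e,f,g]$, ordered coefficientwise. The recurrence \eqref{rec-T} is \eqref{rec-C} with
\[
\nu_n=an,\qquad\gamma_n=f(n-1)+g,\qquad\mu_k=ak-c,\qquad v_k=dk+e .
\]
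Theorem \ref{thm-general} with $q=1$ therefore proves Theorem \ref{main} when $f=0$, which includes the $(\alpha,\beta)$-Eulerian triangle. It does not apply when $f$ and $g$ are independent, since it requires $g\succeq f$. We overcome this by splitting off the first step of the recurrence.

Write $T^{c,e,g}$ for the triangle \eqref{rec-T}, the parameters $a,d,f$ being fixed, and put
\[
S=T^{c,\,e+d,\,g+f},\qquad U=T^{c+a,\,e,\,g+f},\qquad W(n,k)=T^{c+a,\,e+d,\,g+2f}(n-1,k).
\]

\begin{lem}\label{lem-first}
For $n,k\geq0$,
\[
T(n+1,k)=c\,S(n,k-1)+e\,U(n,k)+g\,W(n,k-1).
\]
\end{lem}

\pf By \eqref{rec-T}, $T(n,k)$ is the total weight of the lattice paths from $(0,0)$ to $(n,k)$ with steps $(1,1)$, $(1,0)$ and $(2,1)$. A step ending at $(n',k')$ has weight $a(n'-k')+c$, $dk'+e$ or $f(n'-2)+g$, respectively. Moving the origin to $(n_0,k_0)$ replaces $(c,e,g)$ by $(c+a(n_0-k_0),\,e+dk_0,\,g+fn_0)$. Now classify the paths by their first step. \qed

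\vskip 0.2cm
For the rest of this section, the symbols $C_k$, $\Lambda$, $\mu_k$, $v_k$, $[y]_J$ and $\K(\ell)$ refer to the triangle $S$. Thus
\[
\nu_n=an,\qquad\gamma_n=fn+g,\qquad\mu_k=ak-c,\qquad v_k=d(k+1)+e .
\]
Since $g+f\succeq f$, Theorem \ref{thm-general} applies to $S$, and ${\rm H}(N)$ holds for all $N$. Let $U_k$, $W_k$ and $T_k$ denote the columns of $U$, $W$ and $T$. Note that $U_k$ vanishes on $[0,k-1]$ and $W_k$ vanishes on $[0,k]$.

\begin{lem}\label{lem-UW}
For all $k\geq0$ we have $U_k\in\K(k)$ and $W_k\in\K(k+1)$.
\end{lem}

\pf The recurrences for $U$ and $W$ read
\begin{align*}
U_0^+&=e\,U_0,&U_{k+1}^+&=(\Lambda-\mu_k+a)U_k+v_k\,U_{k+1},\\[3pt]
W_0^+&=v_0W_0+\delta_0,&W_{k+1}^+&=(\Lambda-\mu_k)W_k+v_{k+1}W_{k+1}.
\end{align*}
Corollary \ref{cor-transport} with $\ell=0$, $x=0$ and $z=\delta_0$ gives $W_0\in\K(1)$. If $W_k\in\K(k+1)$, then the same corollary with $\ell=k+1$, $x=W_k$ and $z=0$ gives $W_{k+1}\in\K(k+2)$.

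Next, Corollary \ref{cor-transport} with $\ell=0$, $x=z=0$ and $v=e$ gives $U_0\in\K(1)$. The vector $y=C_0-U_0$ satisfies $y(0)=0$ and $y^+=e\,y+d\,C_0$, so $y\in\K(1)$ as well. If $0\in J$, then $[U_0]_J=\delta_0-[y]_J$, which is alternating on $J$ by (F2) and \eqref{eps}. Hence $U_0\in\K(0)$. Finally, if $U_k\in\K(k)$, then Corollary \ref{cor-transport} with $\ell=k$, $x=U_k$, $z=0$, $\mu=\mu_k-a$ and $v=v_k$ gives $U_{k+1}\in\K(k+1)$. \qed

\vskip 0.2cm
\noindent{\bf Proof of Theorem \ref{main}.} Put $Z_j=e\,U_{j+1}+g\,W_j$. This vector vanishes on $[0,j]$, and it lies in $\K(j+1)$ by Lemma \ref{lem-UW}. By Lemma \ref{lem-first},
\[
T_0^+=e\,U_0,\qquad T_{j+1}^+=c\,C_j+Z_j\qquad(j\geq0).
\]
Since $U_0\in\K(0)$ and $C_j\in\K(j+1)$, it follows that $T_k^+\in\K(k)$ for every $k\geq0$.

Fix $k<j_1<\cdots<j_m$, and let $J=\{j_1-1,\ldots,j_m-1\}\subset[k,\infty)$. Define $s$ on $J$ by requiring that $T_k=\sum_{j\in J}s(j)T_{j+1}$ on $\{j_1,\ldots,j_m\}$. This says that
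\[
\sum_{j\in J}s(j)\,(c\,C_j+Z_j)=T_k^+\qquad\text{on }J.
\]
By Lemma \ref{lem-M}(2), $s$ is alternating on $J$. Formula \eqref{cramer}, applied to the triangle $T$, now gives $\rho(k,j_1,\ldots,j_m)\succeq0$. As in the proof of Lemma \ref{lem-cramer}, all ribbon minors of $T$ are $\succeq0$ in $R$. They are polynomials in $c$, so they lie in $\mathbb{N}[a,c,d,e,f,g]$. \qed

\section{Some consequences}

\subsection{Inverses and powers}

\noindent{\bf Proof of Theorem \ref{thm-inverse}.} Take coordinates with respect to $T$, and let $J=\{j_0,\ldots,j_m\}$. The $(p,q)$ entry of the inverse is $[\delta_{j_q}]_J(j_p)$. It vanishes for $p<q$ and equals $c^{-j_q}$ for $p=q$. For $p>q$, it follows from \eqref{inverse-entry}, (F1) and \eqref{cramer} that it equals
\[
(-1)^{p-q}\,c^{-(j_q+j_{q+1}+\cdots+j_p)}\,\rho(j_q,j_{q+1},\ldots,j_p).
\]
Now apply Theorem \ref{main}. The expansion of $x^n$ is the case $J=[0,n]$ for the $(\alpha,\beta)$-Eulerian triangle. \qed

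\vskip 0.2cm
\noindent{\bf Proof of Theorem \ref{thm-power}.} For $I=\{i_1<\cdots<i_p\}\subseteq[k+1,n-1]$, put
\[
\pi(I)=T(n,i_p)T(i_p,i_{p-1})\cdots T(i_1,k),\qquad\rho_I=\rho(k,i_1,\ldots,i_p,n).
\]
When $c=1$, the matrix in \eqref{def-rho} is a Hessenberg matrix with ones on the superdiagonal. Expanding its determinant gives $\rho_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\pi(I')$, so that $\pi(I)=\sum_{I'\subseteq I}\rho_{I'}$. Since $T$ is unitriangular, $T^m(n,k)=\sum_I\binom{m}{|I|+1}\pi(I)$. Therefore
\[
\sum_{m\geq0}T^m(n,k)\,t^m=\sum_{I'}\rho_{I'}\sum_{I\supseteq I'}\frac{t^{|I|+1}}{(1-t)^{|I|+2}}
=\frac{\sum_{I'}\rho_{I'}\,t^{|I'|+1}}{(1-t)^{n-k+1}},
\]
and Theorem \ref{main} completes the proof. \qed

\vskip 0.2cm
The second half of ${\rm H}(N)$ carries information beyond Theorem \ref{main}. For the $(\alpha,\beta)$-Eulerian triangle we have $Y_k(n)=(n-k)A(n,k)$, and Cramer's rule gives the following.

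\begin{cor}
For the $(\alpha,\beta)$-Eulerian triangle, the determinant \eqref{def-rho} remains in $\mathbb{N}[\alpha,\beta]$ when the entries $A(j_p,j_0)$ of its first column are replaced by $(j_p-j_0)A(j_p,j_0)$. In particular, for $k<j<n$,
\[
(j-k)\,A(n,j)\,A(j,k)-(n-k)\,\alpha^j\,A(n,k)\in\mathbb{N}[\alpha,\beta].
\]
\end{cor}

\subsection{Other Eulerian triangles}

\noindent{\bf Proof of Theorem \ref{thm-q}.} The recurrence of Carlitz \cite{Carlitz} reads
\[
A_q(n+1,k+1)=q^{k+1}[n-k+1]_q\,A_q(n,k)+[k+2]_q\,A_q(n,k+1),
\]
with $A_q(n,0)=1$. Over $\mathbb{Z}[q^{\pm1}]$, this is \eqref{rec-C} with
\[
\nu_n=q^2[n]_q,\qquad\gamma_n=0,\qquad\mu_k=[k+1]_q-[2]_q,\qquad v_k=[k+1]_q .
\]
Here $c_k=q^{k+1}$ is a positive unit. For $k<j$ we have $\mu_k\preceq\mu_j$ and $q\,v_k=[k+2]_q-1\preceq v_j$. So Theorem \ref{thm-general} applies with $a=q^2$ and $f=g=0$. \qed

\vskip 0.2cm
\noindent{\bf Proof of Theorem \ref{thm-r}.} Over $\mathbb{R}$, the recurrence \eqref{rec-r} is \eqref{rec-C} with $\nu_n=rn$, $\gamma_n=0$, $\mu_k=k-r$ and $v_k=k+1$. Here $c_k=(r-1)k+r>0$. So Theorem \ref{thm-general} applies with $q=1$, $a=r$ and $f=g=0$. \qed

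\vskip 0.2cm
We close with two remarks on the scope of the method.

First, Theorem \ref{thm-general} does not require $v_k$ to be linear in $k$, but its monotonicity assumption cannot be dropped. Take $\nu_n=n$, $\gamma_n=0$, $\mu_k=k-c$, $v_0=1$ and $v_k=0$ for $k\geq1$. Then $\rho(0,1,2,3)=(1+c)^2-2c^2$, which is negative at $c=3$.

Second, the ribbon condition enters through (F2) and Lemma \ref{lem-M}, which need the rows and the columns of the expansion to be indexed by the same set $J$. For a shape containing a $2\times2$ square, the linear system corresponding to \eqref{key} is no longer triangular. An extension of Lemma \ref{lem-transport} to that setting is what our approach lacks for Conjecture \ref{conj}.

\end{document}
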